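\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\half}{\tfrac12}

\title{A short route from the Maslov form to the Weil index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas represented the Maslov index of $n$ Lagrangians by a canonical quadratic space, and proved that the corresponding cycle of intertwiners between models of the Heisenberg representation is the inverse of the Weil index of that space. We give a short proof. Its analytic part is one double integral, evaluated by Fourier inversion and Weil's Gaussian formula. The same calculation serves for all finite and local fields of characteristic not 2 and for all relative positions of the Lagrangians. The algebraic properties of the quadratic space are derived from one lemma on isotropic subspaces.
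\end{abstract}

\maketitle

\section{Introduction.}
Throughout, $F$ is a field in which $2\neq0$, and vector spaces over $F$ have finite dimension. A {\it form} $q$ is a symmetric bilinear form, possibly degenerate, and $q(v)$ means $q(v,v)$. Its class in the Witt group $W(F)$ is that of its non-degenerate quotient. If $I$ is isotropic in a non-degenerate space, we call $I^\perp/I$ a {\it quadratic subquotient} of that space.

\subsection{}
Let $l_1,\ldots,l_n$ ($n\geq2$, indices modulo $n$) be Lagrangians in a symplectic space $(V,B)$. For $v,w\in\bigoplus l_i$ put
$$\Sigma v=v_1+\cdots+v_n,\qquad b(v,w)=\sum_{i=1}^n B(v_i,w_1+\cdots+w_i).$$
Since $B(v_i,w_i)=0$, we have $b(v,w)-b(w,v)=B(\Sigma v,\Sigma w)$. So $b$ restricts to a form $q=q_{1,\ldots,n}$ on $K=K_{1,\ldots,n}:=\ker\Sigma$. The quadratic space of Thomas \cite{Th1} is
$$T=T_{1,\ldots,n}:=K/\ker q,$$
and its class in $W(F)$ is written $\tau(l_1,\ldots,l_n)$. Let $N=\bigoplus(l_i\cap l_{i+1})$, and define $\partial\colon N\to K$ by $(\partial p)_i=p_i-p_{i-1}$.

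We reprove the two principal results of \cite{Th1}. The first collects the properties of $T$.

\begin{thm}\label{algebra}
\begin{itemize}
\item[(i)] $\ker q=\partial N$, and
$$\dim T=\tfrac{n-2}2\dim V-\dim N+2\dim\textstyle\bigcap l_i.$$
\item[(ii)] Permuting the summands of $\bigoplus l_i$ gives isometries
$$(T_{1,\ldots,n},q_{1,\ldots,n})\cong(T_{2,\ldots,n,1},q_{2,\ldots,n,1})\cong(T_{n,\ldots,1},-q_{n,\ldots,1}).$$
\item[(iii)] For $2\leq k\leq n$, the space $T_{1,\ldots,k}\oplus T_{1,k,\ldots,n}$ is canonically isometric to a quadratic subquotient of $T$, and to $T$ itself if $l_1\cap l_k=0$. In particular,
$$\tau(l_1,\ldots,l_n)=\tau(l_1,\ldots,l_k)+\tau(l_1,l_k,\ldots,l_n).$$
\item[(iv)] Over a local field, $\tau$ is locally constant on each set of $n$-tuples with prescribed dimensions $\dim(l_i\cap l_{i+1})$.
\item[(v)] $\tau$ is Kashiwara's Maslov index.
\end{itemize}
\end{thm}

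\subsection{}
For the second result, $F$ is finite or local, and $\psi$ is a non-trivial continuous unitary character of $F$. Each $l_i$ gives a model $H(l_i)$ of the Heisenberg representation, and there are canonical unitary intertwiners $\F_{j,i}\colon H(l_i)\to H(l_j)$. Let $\gamma$ be Weil's character of $W(F)$. These objects are recalled in section \ref{sec:recall}.

\begin{thm}[{\cite[Theorem 9.1]{Th1}}]\label{main}
As operators on $H(l_n)$,
$$\F_{n,n-1}\circ\cdots\circ\F_{2,1}\circ\F_{1,n}=\gamma(-\tau(l_1,\ldots,l_n)).$$
\end{thm}

For $n=3$ this goes back to Lion \cite{Li} and Souriau \cite{Sou} over $\mathbb R$, and to Perrin \cite{Pe} and Ranga Rao \cite{Ra} more generally. The passage from three Lagrangians to $n$ by (iii) is also classical. The usual method for $n=3$ evaluates a Gaussian integral under a transversality hypothesis, and then needs a second argument to reduce an arbitrary triple to that case. See \cite[\S1.6]{LV}, and \cite{HS} for a recent treatment of transverse real triples. Thomas instead handles all $n$ together. He reduces to $\bigcap l_i=0$ and compares two traces, taken as generalized functions. This requires the character of the Heisenberg representation, integral kernels for the $\F_{j,i}$, and a formula for the form dual to $q$.

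\subsection{}
Here is the proof given in section \ref{sec:proof}. For any triple, $\F_{3,2}\F_{2,1}\phi(0)$ is the integral of $\F_{2,1}\phi$ along $l_3$. We integrate along $l_1\cap l_3$ first. By Fourier inversion, the result is a convolution with the Gaussian $\psi(-\half q)$ on $T_{1,2,3}$, and such a convolution multiplies integrals by $\gamma(-q)$ times a positive number.

Thus the general triple costs just one Fourier inversion more than the transverse one. No auxiliary Lagrangian, normal form of triples, symplectic reduction or trace is needed, and neither is irreducibility or the Stone--von Neumann theorem. Beyond elementary Fourier analysis, we quote only the theorem of Weil that defines $\gamma$.

\subsection{}
Theorem \ref{algebra} is proved in sections \ref{sec:kernel}--\ref{sec:Kash}; of these, Theorem \ref{main} uses only sections \ref{sec:kernel} and \ref{sec:chain}. The saving here comes from starting with the larger form $\tilde q$ that Thomas introduces for (iv). Its kernel can be read off directly and yields (i) as well. This replaces the arguments with complexes in \cite[\S\S3, 6]{Th1}.

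\begin{rem}
The forms $q,\tilde q$ and the maps in (ii), (iii), (v) are those of \cite{Th1}, and our proofs of these three parts are condensed versions of the ones there. The description \eqref{wall} of $T_{1,2,3}$ is Wall's space \cite{Wa}. In the transverse case, \eqref{key} is the classical change of variable. The sheaf-theoretic interpretation of $T$ and the formulas for its dual form and self-dual measure in \cite{Th1} are not needed, and we do not discuss them.
\end{rem}

\section{The Kernel of the Form.}\label{sec:kernel}

\subsection{Isotropic Subspaces.}
The following lemma is standard.

\begin{lemma}\label{sub}
Let $Q$ be a form on $E$, and let $I\subset E$ be isotropic. Then the kernel of $Q|_{I^\perp}$ is $I+\ker Q$. The non-degenerate quotient of $I^\perp$ is a quadratic subquotient of $E/\ker Q$, and has the same Witt class.
\end{lemma}

\begin{proof}
After dividing by $\ker Q$, we may assume that $Q$ is non-degenerate. Then $I^{\perp\perp}=I$, so $Q|_{I^\perp}$ has kernel $I$. The diagonal image of $I^\perp$ in $(E,Q)\oplus(I^\perp/I,-Q)$ is isotropic of half the dimension, so this sum is hyperbolic.
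\end{proof}

Note also that a surjection preserving forms induces an isometry between the non-degenerate quotients.

\subsection{Proof of (i).}\label{polygons}
Give $V\oplus\bigoplus l_i$ the form $\tilde q$ whose quadratic function is
$$(c,v)\longmapsto 2B(\Sigma v,c)+b(v,v).$$
The subspace $V$ is isotropic. Its orthogonal is $V\oplus K$, on which $\tilde q$ is the pullback of $q$. Regard $(d,w)\in V\oplus K$ as the closed polygon with sides $w_i$ and vertices
$$p_i=d+w_1+\cdots+w_i,\qquad p_0=p_n=d.$$
Its pairing with an arbitrary $(c,v)$ is
$$B(\Sigma v,d)+b(v,w)=\sum_i B(v_i,p_i).$$
Hence $\ker\tilde q$ consists of the polygons with $p_i\in l_i$ for all $i$. For such a polygon we also have $p_i=p_{i+1}-w_{i+1}\in l_{i+1}$, so $p\in N$. Conversely, every $p\in N$ is such a polygon. Therefore
\begin{equation}\label{bigkernel}
\ker\tilde q=\{(p_n,\partial p)\mid p\in N\}\cong N.
\end{equation}
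Lemma \ref{sub}, with $I=V$, shows that $\tilde q$ has class $\tau(l_1,\ldots,l_n)$ and that $V\oplus\ker q=V+\ker\tilde q$. Thus $\ker q=\partial N$. The dimension formula follows, because $\ker\partial\cong\bigcap l_i$ and the image of $\Sigma$ is $(\bigcap l_i)^\perp$. \qed

\section{Rotation and Reflection (ii).}

If $p$ is any polygon with sides $w\in K$, then
$$q(w)=\sum_i B(w_i,p_i)=\sum_i B(p_i,p_{i-1}).$$
The last sum is unchanged by rotating the indices. It changes sign when the polygon is traversed backwards, with sides $(-w_n,\ldots,-w_1)$. Since quadratic functions are even, this proves (ii). \qed

\section{Cutting along a Diagonal (iii).}\label{sec:chain}

For $v,w\in K$, the relations $\Sigma v=0$ and $B(v_i,w_i)=0$ give
\begin{equation}\label{short}
q(v,w)=\sum_{i>j>1}B(v_i,w_j).
\end{equation}
Extension by zero embeds $K'=K_{1,\ldots,k}$ and $K''=K_{1,k,\ldots,n}$ in $K$, preserving forms. They are orthogonal: for $v\in K'$ and $w\in K''$, a non-zero term in \eqref{short} would need $k\geq i>j\geq k$. So $I=K'\cap K''$ is isotropic and $K'+K''\subset I^\perp$.

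An element of $I$ has entries $-a$ and $a$ in places $1$ and $k$, with $a\in l_1\cap l_k$, and zeros elsewhere. Its pairing with $w\in K$ is $B(a,w_1+\cdots+w_k)$. So if $w\in I^\perp$, then $w_1+\cdots+w_k=a_1+a_k$ for some $a_1\in l_1$ and $a_k\in l_k$. The vector
$$w'=(w_1-a_1,w_2,\ldots,w_{k-1},w_k-a_k,0,\ldots,0)$$
lies in $K'$, and $w-w'$ lies in $K''$. Thus addition $K'\oplus K''\to I^\perp$ is a surjection preserving forms, and Lemma \ref{sub} applies. If $l_1\cap l_k=0$, then $I^\perp=K$. \qed

\section{Variation in Families (iv).}

Near a given tuple, choose bases of the $l_i$ that vary continuously. Then $\tilde q$ becomes a continuously varying symmetric matrix, whose rank $r$ is constant by \eqref{bigkernel}. Make a fixed change of basis so that, at the given tuple, it is diagonal with its first $r$ entries non-zero. The squares are open in $F^\times$, so nearby the leading principal minors $\Delta_1,\ldots,\Delta_r$ remain non-zero and keep their square classes. The non-degenerate quotient of $\tilde q$ is then $\langle\Delta_1,\Delta_2/\Delta_1,\ldots,\Delta_r/\Delta_{r-1}\rangle$, and its isometry class is locally constant. By \ref{polygons}, its Witt class is $\tau$. \qed

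\section{Comparison with Kashiwara's Index (v).}\label{sec:Kash}

Kashiwara's index is defined for $n>3$ by the sum rule in (iii), so we may take $n=3$. It is then the class of the form on $l_1\oplus l_2\oplus l_3$ with quadratic function
$$B(v_1,v_2)+B(v_2,v_3)+B(v_3,v_1)=B(v_1,v_2-v_3)+B(v_2,v_3).$$
The summand $I=l_1$ is isotropic, and $I^\perp$ is defined by $v_2-v_3\in l_1$. On $I^\perp$ the function is $B(v_2,v_3)$. By \eqref{short}, the surjection $I^\perp\to K_{1,2,3}$ given by $v\mapsto(v_2-v_3,-v_2,v_3)$ preserves forms. Now use Lemma \ref{sub}. \qed

\section{Recollections on Fourier Transforms and Intertwiners.}\label{sec:recall}

In the last two sections $F$ is finite or local. ``Schwartz'' means Schwartz--Bruhat, and is no condition when $F$ is finite. Integrals are taken against Haar measures. We write $\doteq$ for equality up to a positive factor that is independent of the functions involved and of the points where they are evaluated.

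\subsection{Two Integrals.}
Let $f$ be a Schwartz function on $E$, and put $\hat f(\xi)=\int_E f(x)\psi(\xi(x))\,dx$. If a subspace $Z\subset E^*$ has annihilator $Z^\circ\subset E$, then
\begin{equation}\label{inversion}
\int_Z\hat f\doteq\int_{Z^\circ}f.
\end{equation}
This is Fourier inversion at $0$ for the push-forward of $f$ to $E/Z^\circ$.

Let $Q$ be a non-degenerate form on $U$, with dual form $Q^*$ on $U^*$. Weil's theorem says that the Fourier transform of the tempered distribution $\psi(\half Q(u))\,du$ is a positive multiple of $\gamma(Q)\,\psi(-\half Q^*)$, where $\gamma$ is a unitary character of $W(F)$. See \cite[nos.~14, 25]{We}, or \cite[Proposition 3.1]{Th2} for this formulation. Consequently, if $U\subset Y$ and $g$ is a Schwartz function on $Y$, then
\begin{equation}\label{weil}
\int_Y\Big(\int_U g(y-u)\,\psi(\half Q(u))\,du\Big)dy\doteq\gamma(Q)\int_Y g.
\end{equation}
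Indeed, the inner integral is a convolution, whose Fourier transform is a positive multiple of $\gamma(Q)\,\psi(-\half Q^*(\xi|_U))\,\hat g(\xi)$. This is a Schwartz function, hence so is the convolution, and \eqref{weil} follows on putting $\xi=0$. For $U=Y$, the formula is already in \cite[no.~14]{We}.

\begin{rem}
This definition of $\gamma$ is the one in \cite[\S10.5]{Th1}. For finite $F$ it gives $\gamma(Q)=|U|^{-1/2}\sum_u\psi(\half Q(u))$, as in \cite[\S3.2]{Th2}. The opposite sign inside $\psi$ in \cite[\S10.5.1]{Th1} is a misprint.
\end{rem}

\subsection{The Models.}\label{models}
For a Lagrangian $l$, let $H_s(l)$ consist of the functions $\phi\colon V\to\mathbb C$ such that
\begin{equation}\label{equiv}
\phi(x+a)=\psi(\half B(x,a))\,\phi(x)\qquad(x\in V,\ a\in l)
\end{equation}
and such that $\phi$ is Schwartz on a complement of $l$. Changing the complement multiplies this restriction by $\psi$ of a quadratic function, so the choice is immaterial. Fix a Haar measure on each $V/l$, and let $H(l)$ be the completion for $\|\phi\|^2=\int_{V/l}|\phi|^2$. The Heisenberg group acts through scalars and the translations $\phi\mapsto\phi_y$, where
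$$\phi_y(x):=\phi(x+y)\,\psi(\half B(x,y)).$$
These preserve $H_s(l)$, and $\phi_y(0)=\phi(y)$.

For any Lagrangian $m$, the restriction $\phi|_m$ descends by \eqref{equiv} to $m/(m\cap l)$. It is Schwartz there, since a complement of $m\cap l$ in $m$ extends to a complement of $l$ in $V$.

\subsection{The Intertwiners.}
Write $l_{ij}=l_i\cap l_j$. For $\phi\in H_s(l_i)$, define
\begin{equation}\label{defF}
\F_{j,i}\phi(y)=\int_{l_j/l_{ij}}\phi_y(x)\,dx.
\end{equation}
Substitution shows that $\F_{j,i}\phi$ satisfies \eqref{equiv} for $l_j$, and that $\F_{j,i}(\phi_y)=(\F_{j,i}\phi)_y$.

This operator is a partial Fourier transform. To see it, write $l_i=l_{ij}\oplus L$ and $l_j=l_{ij}\oplus L'$. Then $B$ pairs $L$ and $L'$ perfectly, and we can write $(L\oplus L')^\perp=l_{ij}\oplus M$. The spaces $M\oplus L'$ and $M\oplus L$ are complements of $l_i$ and $l_j$ respectively, and by \eqref{equiv}
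$$\F_{j,i}\phi(u+a)=\int_{L'}\phi(u+x)\,\psi(B(x,a))\,dx\qquad(u\in M,\ a\in L).$$
So $\F_{j,i}$ maps $H_s(l_i)$ onto $H_s(l_j)$, and by Plancherel's theorem exactly one Haar measure in \eqref{defF} makes it unitary. We use that measure; in particular $\F_{i,i}=1$. These are the operators of \cite[\S10.4]{Th1}, once the half-densities used there are trivialized by our measures on the spaces $V/l$.

\section{Proof of Theorem \ref{main}.}\label{sec:proof}

\subsection{Three Lagrangians.}

\begin{prop}\label{triangle}
For arbitrary Lagrangians $l_1,l_2,l_3$,
$$\F_{3,2}\circ\F_{2,1}=\gamma(-\tau(l_1,l_2,l_3))\,\F_{3,1}.$$
\end{prop}

\begin{proof}
Put $l_{123}=l_1\cap l_2\cap l_3$ and
$$X=l_2\cap(l_1+l_3),\qquad Y=l_3/(l_{13}+l_{23}),\qquad Z=l_{13}/l_{123}.$$
On $K=K_{1,2,3}$ we have $q(v)=B(v_3,v_2)=B(v_1,v_3)$. By Theorem \ref{algebra}(i), $\ker q$ is spanned by the vectors of $K$ that have a zero entry. Hence $v\mapsto v_2$ and $v\mapsto v_3$ induce, respectively, an isomorphism and an embedding
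\begin{equation}\label{wall}
T\cong X/(l_{12}+l_{23}),\qquad T\hookrightarrow Y.
\end{equation}
Fix $\phi\in H_s(l_1)$. Then $\F_{3,2}\F_{2,1}\phi(0)$ is the integral of the Schwartz function $\F_{2,1}\phi$ over $l_3/l_{23}$. We may integrate first over the subspace $Z$ and then over the quotient $Y$.

\smallskip
{\it The integral over $Z$.} Fix $y\in l_3$. For $z\in l_{13}$, \eqref{equiv} gives $\phi_{y+z}(x)=\phi_y(x)\,\psi(B(x,z))$. So $\F_{2,1}\phi(y+z)$ is the Fourier transform of the function $\phi_y$ on $l_2/l_{12}$, evaluated at $B(-,z)$. The map $z\mapsto B(-,z)$ embeds $Z$ in $(l_2/l_{12})^*$. Its annihilator is $X/l_{12}$, because $l_{13}^\perp=l_1+l_3$. By \eqref{inversion},
\begin{equation}\label{first}
\int_Z\F_{2,1}\phi(y+z)\,dz\doteq\int_{X/l_{12}}\phi_y(x)\,dx.
\end{equation}

Every $x\in X$ is $v_2$ for some $v\in K$. Use \eqref{equiv} with $a=-v_1$, and note that $B(v_1+v_2,y)=-B(v_3,y)=0$. This gives
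\begin{equation}\label{key}
\begin{aligned}
\phi_y(v_2)&=\phi(y-v_3)\,\psi\big(\half B(v_1,y-v_3)+\half B(v_2,y)\big)\\
&=\phi(y-v_3)\,\psi(-\half q(v)).
\end{aligned}
\end{equation}
A fibre of $X/l_{12}\to T$ is swept out by adding $(0,u,-u)$ to $v$, with $u$ running over $l_{23}$ modulo $l_{123}$. This leaves $q(v)$ unchanged. So \eqref{first} becomes
$$\int_Z\F_{2,1}\phi(y+z)\,dz\doteq\int_T g(y-v_3)\,\psi(-\half q(v))\,dv,$$
where $g(y)=\int_{l_{23}/l_{123}}\phi(y+u)\,du$.

\smallskip
{\it The integral over $Y$.} The function $g$ is the push-forward to $Y$ of the Schwartz function $\phi$ on $l_3/l_{13}$. So $g$ is Schwartz and $\int_Yg\doteq\F_{3,1}\phi(0)$. Applying \eqref{weil} to $T\hookrightarrow Y$ and $Q=-q$, we obtain
$$\F_{3,2}\F_{2,1}\phi(0)=c\,\gamma(-q)\,\F_{3,1}\phi(0),$$
with $c>0$ independent of $\phi$. Replacing $\phi$ by its translates gives the same equality at every point of $V$. The three intertwiners are unitary and $|\gamma(-q)|=1$, so $c=1$. The identity extends to $H(l_1)$ by continuity.
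\end{proof}

\subsection{Any Number of Lagrangians.}
We claim that
$$\F_{n,n-1}\circ\cdots\circ\F_{2,1}=\gamma(-\tau(l_1,\ldots,l_n))\,\F_{n,1}.$$
For $n=2$ this holds because $q_{1,2}=0$ by \eqref{short}. The step from $n-1$ to $n$ is Proposition \ref{triangle} for $(l_1,l_{n-1},l_n)$, together with Theorem \ref{algebra}(iii) for $k=n-1$.

Finally, for the triple $(l_n,l_1,l_n)$ the form $B(v_1,v_3)$ vanishes, so Proposition \ref{triangle} gives $\F_{n,1}\circ\F_{1,n}=\F_{n,n}=1$. Composing the claim with $\F_{1,n}$ proves Theorem \ref{main}. \qed

\end{document}
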